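\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\title{Fr\"ohlich Multipolarons in a Constant Magnetic Field\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the binding of $N$ polarons in a constant magnetic field $B\neq0$ within the Fr\"ohlich model itself, with quantized phonons and without ultraviolet cutoff. The physical range of the Coulomb repulsion is $U>2\alpha$, where $\alpha$ is the coupling constant. For every $\alpha>0$ and every $N$ we find an interval $2\alpha\le U<U_N$ in which it takes energy to break the system into three or more clusters, or into two equal ones. Hence more than half of the polarons form a single bound cluster, and bound clusters of arbitrarily large size occur at every coupling and every field strength. If $\alpha(1+|B|)N^2$ is small, then all $N$ polarons bind. For a smeared coupling, the smallness condition depends neither on $N$ nor on $B$.
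\end{abstract}

\section{Introduction}

Electrons in a polar crystal repel each other electrostatically and attract each other through the optical phonons. The static part of the attraction is always weaker than the repulsion, so a cluster of polarons can be held together only by correlations. That such clusters exist is known in the Pekar-Tomasevich approximation, where the phonon field is classical. This is due to Lewin \cite{Le} without external fields, and to Anapolitanos and Griesemer \cite{AG} in a constant magnetic field. The approximation, however, is justified only as the coupling constant tends to infinity, while in many polar materials this constant is of order one or smaller. For the underlying model of Fr\"ohlich, it has been argued in the physics literature that a magnetic field favors binding \cite{SKVPD,BD}; see \cite{AG} for a critical comment on \cite{BD}. We prove that, in any non-zero field, no lower bound on the coupling is needed for the formation of arbitrarily large clusters.

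Let $\cF$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and number operator $\cN$. The Hamiltonian of $N$ polarons acts on $\big(\wedge^N L^2(\R^3\times\{1,\dots,q\})\big)\otimes\cF$ and is given by
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N D_j^2+\cN+\phi(v)+\sum_{i<j}\frac{U}{|x_i-x_j|},
\end{equation}
where $D_j=-i\nabla_j+A(x_j)$, $A(x)=\frac B2 e_3\wedge x$, and
\[
\phi(f)=\int f(k)\big(\rho_k a^*(k)+\rho_{-k}a(k)\big)dk,\qquad
\rho_k=\sum_{j=1}^Ne^{-ik\cdot x_j},\qquad
v(k)=\frac{\sqrt\alpha}{\sqrt2\pi}\,\frac{\hat\sigma(k)}{|k|}.
\]
Here $\hat\sigma(k)=\int e^{-ik\cdot x}d\sigma(x)$, and $\sigma$ is a rotation invariant probability measure with compact support. Our main interest is in Fr\"ohlich's model, $\hat\sigma=1$, but a general $\sigma$ requires no extra work. The operator $H_N$ is defined by its quadratic form, see Lemma~\ref{form}. The physical constraint is $U>2\alpha$. The parameter called $\alpha$ in \cite{AG} is our $2\alpha/U$.

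The energies $E_N=\inf\operatorname{spec}H_N$ are subadditive in $N$. We say that $N$ is \emph{bound} if $N=1$ or if
\begin{equation}\label{binding}
E_N<\Sigma_N:=\min_{1\le n<N}\,(E_n+E_{N-n}).
\end{equation}
The main result of this paper is the following.

\begin{theorem}\label{main1}
Let $B\neq0$, $\alpha>0$ and $N\ge2$. There exists $U_N>2\alpha$ such that for $2\alpha\le U<U_N$:
\begin{itemize}
\item[(a)] $E_N<E_{n_1}+\dots+E_{n_m}$ for every partition $N=n_1+\dots+n_m$ with $m\ge3$, and $E_N<2E_{N/2}$ if $N$ is even;
\item[(b)] either $N$ is bound, or $E_N=E_n+E_{N-n}$, where $n>N/2$ and both $n$ and $N-n$ are bound.
\end{itemize}
\end{theorem}

The theorem and its proof apply equally to bosons and to distinguishable particles. It shows that at $U=2\alpha$ polarons condense, however weak the coupling and the field may be. Every interval $(N/2,N]$ contains a bound number, at least $\sqrt{2N}-1$ of the numbers $1,\dots,N$ are bound, and no finite cluster minimizes the energy per particle. In the physical range, the supremum of the bound numbers tends to infinity as $U\downarrow2\alpha$.

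At weak coupling we can also exclude the second alternative in (b).

\begin{theorem}\label{main2}
Let $B\ne0$, $\alpha>0$, $N\ge2$, and assume one of the following:
\begin{itemize}
\item[(a)] $\alpha(1+|B|)N^2\le c_0$, where $c_0>0$ is a universal constant;
\item[(b)] $\sigma$ has a square integrable density and $\alpha\le\alpha_\sigma$, where $\alpha_\sigma>0$ depends on $\sigma$ only.
\end{itemize}
Then $N$ is bound for all $U$ in some interval $2\alpha\le U<U_N$.
\end{theorem}

We expect \eqref{binding} to hold at $U=2\alpha$ for all $N$, $\alpha$ and $B\neq 0$, but we have not proved this. The obstacle is a single explicit term. The van der Waals energy of two distant clusters contains the product of their Hall coefficients, see \eqref{Q}, and we do not know that these coefficients always have the same sign. As in \cite{Le,AG}, the interval of admissible $U$ depends on $N$.

The earlier theorems on binding for \eqref{HN} with $U>2\alpha$ that are known to us concern the limit $\alpha\to\infty$. They combine the asymptotic exactness of the Pekar-Tomasevich energy with binding in that approximation \cite{Le,GHW,AG}. For $B=0$ see Miyao and Spohn \cite{MS} and Anapolitanos and Landon \cite{AL}. For fields of order $\alpha^2$ see Griesemer and Wellig \cite{GW} for $N=2$, Wellig \cite{W} for general $N$, and Anapolitanos and Hott \cite{AH} for fermions. In the opposite direction, there is no binding for $B=0$ if $U/\alpha$ is large \cite{FLST}. For $B=0$, variational calculations find bipolarons only above $\alpha\approx7$ \cite{VPD}.

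Our argument does not pass through the classical field. The magnetic field confines each cluster to a field line, and in one dimension an arbitrarily weak attraction binds. This is the mechanism by which Avron, Herbst and Simon obtained negative ions \cite{AHS}. The attraction is of van der Waals type, as in \cite{LT,Le}. From \cite{AG} we take the plan of building a trial state from the product of the ground states of two bound subsystems. The new difficulty is that the two clusters share one quantized field, so that there is no tensor product at hand, while the attraction to be detected is only of order $d^{-6}$ at distance $d$. We split the field into a part of finite range, in the spirit of \cite{BGM}, and a long-wave part. The first part factorizes exactly. For the second we take the pointwise product of the two states in the Schr\"odinger representation, whose energy is given by an exact formula.

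In Section~\ref{prep} we reduce both theorems to a statement about pairs of clusters and we split the field. Section~\ref{loc} shows that a bound cluster can be confined to a tube at little cost. Section~\ref{cloud} analyzes the long-wave phonons of the confined cluster. Binding is proved in Section~\ref{bind}. The Appendix collects standard facts about $H_N$.

\section{Preparations and plan of the proofs}\label{prep}

We may assume $B>0$. Unless stated otherwise, $U=2\alpha$. Constants $c,C>0$ may depend on $\alpha,B,\sigma,q$ and the particle numbers. They never depend on the length $d$ introduced below, which is always assumed to be large. We write $T=\sum_jD_j^2$.

\begin{theorem}\label{main}
Let $U=2\alpha$, and let $n_1,n_2,n_3$ be bound, not necessarily distinct. Then
\begin{itemize}
\item[(a)] $E_{2n_1}<2E_{n_1}$;
\item[(b)] $E_{n_i+n_j}<E_{n_i}+E_{n_j}$ for at least one pair $i<j$;
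\item[(c)] $E_{n_1+n_2}<E_{n_1}+E_{n_2}$ if $N=n_1+n_2$ satisfies the hypotheses of Theorem~\ref{main2}.
\end{itemize}
\end{theorem}

Let us derive Theorems \ref{main1} and \ref{main2} from this. By subadditivity (Lemma~\ref{thresh}) and induction, each $E_n$ equals $\sum_iE_{m_i}$ for some partition of $n$ into bound numbers $m_i$. Given a partition as in Theorem~\ref{main1}(a), refine each part in this way, treating equal parts alike. The refined partition has at least three parts, or two equal ones. By Theorem~\ref{main}, two of its parts can be merged with a strict gain of energy. Together with subadditivity this proves Theorem~\ref{main1}(a) at $U=2\alpha$. The energies are concave, hence continuous, functions of $U\in\R$, so these finitely many strict inequalities persist in an interval. Part (b) follows by applying (a) to the partition of $N$ into bound numbers. Theorem~\ref{main2} follows from Theorem~\ref{main1}(b), Theorem~\ref{main}(c) and continuity in $U$.

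We now split the phonon field. Fix a radial probability density $\zeta\in C_0^\infty(\{|x|<1/2\})$ and put
\[
g(k)=v(k)\hat\zeta(dk),\qquad w(k)=v(k)\big(1-\hat\zeta(dk)^2\big)^{1/2},\qquad u(x)=\int g(k)^2e^{ik\cdot x}dk.
\]
The function $u/\alpha$ is the Coulomb potential of a radial probability measure supported in $\{|x|<2d\}$. The same is true of the Fourier transform of $v^2/\alpha$. Hence, by Newton's theorem,
\begin{equation}\label{newton}
u(x)=\frac{\alpha}{|x|}\quad\text{and}\quad\int w(k)^2e^{ik\cdot x}dk=0\qquad\text{for }|x|>2d,
\end{equation}
the latter in the sense of distributions.

Add to $H_n$ the number operator of a second, uncoupled field. This does not change $E_n$, and a ground state $\Psi$ becomes $\Psi\otimes\Omega$. Since $v^2=w^2+g^2$, a $k$-dependent rotation of the two fields turns them into a \emph{short-wave} field with form factor $w$ and a \emph{long-wave} field with form factor $g$. We call this the split representation. In it, $a(k)$ refers to the long-wave field, and $\cN_w,\cN_g$ are the two number operators. Completing the square we obtain
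\begin{equation}\label{split}
H_n=K_n+\int b^*(k)b(k)\,dk,\qquad b(k)=a(k)+g(k)\rho_k,
\end{equation}
where
\[
K_n=T+\cN_w+\phi(w)+\sum_{i<j}\Big(\frac{U}{|x_i-x_j|}-2u(x_i-x_j)\Big)-nu(0)
\]
does not involve the long-wave field.

Let $\mathfrak r$ be the real space of all $f\in L^2(\R^3)$ with $\overline{f(k)}=f(-k)$. Put $c(k)=-ia(k)$ and $\theta(f)=c(f)+c^*(f)$ for $f\in\mathfrak r$. We identify the long-wave Fock space with a Gaussian space $L^2(\mu)$ in which the $\theta(f)$ act by multiplication \cite{J}. If $(e_\nu)$ is an orthonormal basis of $\mathfrak r$, then the $\theta_\nu=\theta(e_\nu)$ are independent standard Gaussian variables, and
\[
c(e_\nu)=\partial_\nu,\qquad \cN_g=\sum_\nu(-\partial_\nu^2+\theta_\nu\partial_\nu).
\]
For fixed electron positions, $g\rho\in\mathfrak r$. The unitary $W=e^{-i\theta(g\rho)}$ is a variant of the Gross transformation \cite{Gr}. It satisfies
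\begin{equation}\label{gross}
a(k)W=Wb(k),\qquad WH_nW^*=WK_nW^*+\cN_g.
\end{equation}

Restrictions of the electrons to open sets are always understood in the sense of forms with Dirichlet conditions.

\begin{lemma}[\textbf{Separated clusters}]\label{sep}
Let $U\in\R$, and let $O_1,O_2\subset\R^3$ be open sets at a distance greater than $2d$. There are orthogonal subspaces $\fh_1,\fh_2$ of the short-wave one-phonon space, and operators $K^{(i)}$ in $\cK_i=\wedge^{n_i}L^2(O_i\times\{1,\dots,q\})\otimes\cF(\fh_i)$, with the following properties.
\begin{itemize}
\item[(a)] The restriction of $K_{n_i}$ to $O_i$ is the sum of $K^{(i)}$ and the number operator over $\fh_i^\perp$.
\item[(b)] The restriction of $K_{n_1+n_2}$ to states with $n_i$ electrons in $O_i$ is the sum of $K^{(1)}$, $K^{(2)}$, the number operator over $(\fh_1\oplus\fh_2)^\perp$, and $U-2\alpha$ times the Coulomb repulsion between the two groups.
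\end{itemize}
\end{lemma}

\begin{proof}
Let $\fh_i$ be the closure of $\{w\hat\psi:\psi\in C_0^\infty(O_i)\}$. By \eqref{newton}, $\fh_1\perp\fh_2$. Consider the form core spanned by products of smooth, compactly supported electron wave functions and Fock vectors. On it, integration over the electron coordinates replaces $w(k)e^{-ik\cdot x_j}$ by an element of $\fh_i$ if $x_j\in O_i$. Thus the electrons in $O_i$ couple to $\cF(\fh_i)$ only, which gives (a). Since $O_1$ and $O_2$ are disjoint, normalized antisymmetrization identifies the states in (b) with the tensor product of the two antisymmetric spaces. The pair potential between the groups is given by \eqref{newton}.
\end{proof}

\begin{lemma}\label{thresh}
For every $U$ we have $0\le E_n-\inf\operatorname{spec}K_n\le Cd^{-3}$ and $E_{n+m}\le E_n+E_m$. If $U=2\alpha$, $n\ge2$ and $\diam x=\max_{i,j}|x_i-x_j|$, then
\begin{equation}\label{hvz}
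H_n\ge E_n+(\Sigma_n-E_n)\one(\diam x>Cd)-Cd^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{split}, $H_n\ge K_n$. For a unit vector $\Phi$, the state $e^{i\theta(g\rho)}\Phi\otimes\Omega$ is annihilated by all $b(k)$. The $\theta(f)$ have mean zero and variance $\|f\|^2$, so its energy is $\lan\Phi,K_n\Phi\ran+n\int k^2g^2dk$. The last term is $O(d^{-3})$, which proves the first claim.

Next take compactly supported trial states for $K_n$ and $K_m$, and move one of them to infinity with the translations \eqref{tau} below. Lemma~\ref{sep} shows that $\inf\operatorname{spec}K_n$ is subadditive in $n$. Now let $d\to\infty$.

To prove \eqref{hvz} we use a symmetrized partition of unity, compare \cite{LL,AH}. Choose $\chi\in C_0^\infty(\R^3)$ such that the functions $\chi_p(x)=\chi(x/d-p)$, $p\in\mathbb Z^3$, satisfy $\sum_p\chi_p^2=1$. For each unordered $n$-tuple $\mathbf p$ of lattice points put
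\[
\chi_{\mathbf p}(x)=\Big(\sum\prod_j\chi_{p_j}(x_j)^2\Big)^{1/2},
\]
the sum running over the distinct orderings of $\mathbf p$. These functions are symmetric, $\sum\chi_{\mathbf p}^2=1$, and $\sum|\nabla\chi_{\mathbf p}|^2\le Cd^{-2}$ by Cauchy-Schwarz. For each $\mathbf p$, either $\diam x\le Cd$ on the support of $\chi_{\mathbf p}$, or the supports of the $\chi_{p_j}$ fall into two groups at a distance greater than $3d$. In the first case we use $K_n\ge E_n-Cd^{-3}$. In the second case Lemma~\ref{sep} gives the lower bound $\Sigma_n-Cd^{-3}$. The IMS formula yields \eqref{hvz}.
\end{proof}

The proof of Theorem~\ref{main} consists of three steps.

\medskip
\textbf{Step 1} is to confine a bound cluster to a tube of radius $\sqrt d$ around a field line, at an energy cost $O(d^{-14})$. This is where $B\ne0$ is used.

\textbf{Step 2} is to show that the confined ground state carries few long-wave phonons after the transformation $W$, and to compute their two-point function in terms of three numbers $s,l,\eta$.

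\textbf{Step 3} is to place two such states on field lines at distance $3d$, to multiply them in $L^2(\mu)$, and to integrate the energy over their relative height. The result is $-d^{-5}$ times an explicit bilinear form in $(s,l,\eta)$, up to smaller errors.

\section{Localization of a bound cluster}\label{loc}

In this section $n$ is bound, $H=H_n$ and $E=E_n$. We work in the original representation and put
\[
X=\sum_jx_j,\qquad P=\sum_jD_j,\qquad \bar z=X_3/n,\qquad r(x)=\max_j|x_j-\bar ze_3|.
\]
Let $H^d$ be the restriction of $H+d^{-28}\bar z^2$ to $\{r<\sqrt d\}$, and let $E^d=\inf\operatorname{spec}H^d$.

\begin{proposition}\label{tube}
If $n$ is bound, then $E\le E^d\le E+Cd^{-14}$.
\end{proposition}

Let $P_f$ be the phonon momentum. The operator $H$ commutes with the magnetic translations
\begin{equation}\label{tau}
(\tau_y\Phi)(x_1,\dots,x_n)=e^{iA(y)\cdot X}e^{iy\cdot P_f}\Phi(x_1+y,\dots,x_n+y),
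\end{equation}
which can also be written as
\begin{equation}\label{tau2}
\tau_y=e^{2iA(y)\cdot X}e^{iy\cdot P}e^{iy\cdot P_f}.
\end{equation}
For $y,y'\in\R^2\times\{0\}$ they satisfy the Weyl relations $\tau_y\tau_{y'}=e^{inA(y')\cdot y}\tau_{y+y'}$. By von Neumann's argument \cite[Section 1.5]{Fo},
\[
\Pi=\frac{nB}{2\pi}\int_{\R^2}e^{-nB|y|^2/4}\,\tau_y\,dy
\]
is an orthogonal projection with $\Pi\tau_y\Pi=e^{-nB|y|^2/4}\Pi$. It does not vanish on any non-zero closed subspace that is invariant under these $\tau_y$. In particular, it does not vanish on any non-zero spectral subspace of $H$.

\begin{lemma}\label{coercive}
There exist $\delta,r_0>0$ such that $H-E+(1-\Pi)+\one(r\le r_0)\ge\delta$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $\Phi_m$ with
\[
\lan\Phi_m,(H-E)\Phi_m\ran\to0,\qquad (1-\Pi)\Phi_m\to0,\qquad \one(r\le m)\Phi_m\to0.
\]
By Lemma~\ref{form}, $\lan\Phi_m,(T+\cN)\Phi_m\ran$ is bounded. If $n\ge2$, then \eqref{hvz} and $E<\Sigma_n$ give $\limsup_m\|\one(\diam x>Cd)\Phi_m\|^2\le Cd^{-2}$ for every large $d$. Since $r\le\diam x+|X_\perp|/n$, where $X_\perp=(X_1,X_2)$, it follows for every $n\ge1$ that $\one(|X_\perp|\le L)\Phi_m\to0$ for all $L$. Hence, by the Riemann-Lebesgue lemma, for each $\eps>0$,
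\begin{equation}\label{osc}
\frac1{\pi\eps^2}\int_{|y|\le\eps}\big\|(e^{2iA(y)\cdot X}-1)\Phi_m\big\|^2dy\to2\qquad(m\to\infty),
\end{equation}
where the integral is over a disc in $\R^2$.

We show that this is impossible for small $\eps$. Let $H^\Lambda$ be $H$ with $v$ cut off to $|k|\le\Lambda$, and let $\cN_>$ count the phonons with $|k|>\Lambda$. By Lemma~\ref{form}, $\pm(H-H^\Lambda)\le C\Lambda^{-1/2}(H+C)$. The phonons with $|k|>\Lambda$ are free in $H^\Lambda$, and so
\[
H^\Lambda-\cN_>\ge\inf\operatorname{spec}H^\Lambda\ge E-C\Lambda^{-1/2}.
\]
Therefore $\limsup_m\lan\Phi_m,\cN_>\Phi_m\ran\le C\Lambda^{-1/2}$. From $|e^{i\sum t_j}-1|^2\le2\sum|e^{it_j}-1|$ we get
\[
\|(e^{iy\cdot P_f}-1)\Phi_m\|^2\le\lan\Phi_m,(2|y|\Lambda\cN+4\cN_>)\Phi_m\ran .
\]
Moreover, $\|(e^{iy\cdot P}-1)\Phi_m\|\le C|y|$ and $\|(\tau_y-1)\Phi_m\|\le C|y|+2\|(1-\Pi)\Phi_m\|$. By \eqref{tau2}, the limit superior of the left side of \eqref{osc} is at most $C(\eps^2+\eps\Lambda+\Lambda^{-1/2})$. Taking $\Lambda=\eps^{-1/2}$ and $\eps$ small, we arrive at a contradiction.
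\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{tube}}]
The lower bound is clear. For the upper bound we use an Agmon estimate of the kind employed in \cite{G}. Let $0<\beta\le1$ and $\eps=e^{-2\beta\sqrt d}$. Choose a unit vector $\Phi=\Pi\Phi$ in the range of $\one(H\le E+\eps)$. For every bounded, real, symmetric Lipschitz function $F$,
\begin{equation}\label{agmon}
\lan F\Phi,(H-E)F\Phi\ran=\Rea\lan F^2\Phi,(H-E)\Phi\ran+\big\||\nabla F|\Phi\big\|^2
\le\eps\|F\|_\infty^2+\big\||\nabla F|\Phi\big\|^2 .
\end{equation}
Take $F=e^{\beta\min(r,\sqrt d)}$. Then $|\nabla F|\le2\beta F$ and $\|F\tau_yF^{-1}-\tau_y\|\le e^{\beta|y|}-1$. Hence
\[
\|(1-\Pi)F\Phi\|=\|(F\Pi F^{-1}-\Pi)F\Phi\|\le C\beta\|F\Phi\|.
\]
Lemma~\ref{coercive} now gives $\delta\|F\Phi\|^2\le1+C\beta^2\|F\Phi\|^2+e^{2r_0}$. We fix $\beta$ so small, independently of $d$, that this implies $\|F\Phi\|\le C$. Next apply \eqref{agmon} to a cutoff function that equals $1$ for $r\le\sqrt d/2$ and vanishes for $r\ge3\sqrt d/4$. After normalization we obtain a unit vector $\Phi'$, supported in $\{r\le3\sqrt d/4\}$, with energy at most $E+Ce^{-\beta\sqrt d}$.

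Finally, let $\chi\in C_0^\infty(\R)$ be real with $\|\chi\|_2=1$, and put $L=d^7$ and $\chi_t=L^{-1/2}\chi((\bar z-t)/L)$. Then $\int\|\chi_t\Phi'\|^2dt=1$ and, by the IMS formula,
\[
\int\big\lan\chi_t\Phi',\big(H+L^{-4}(\bar z-t)^2\big)\chi_t\Phi'\big\ran\,dt\le\lan\Phi',H\Phi'\ran+CL^{-2}.
\]
Translations along $e_3$ preserve $H$ and $r$, so the left side is at least $E^d$.
\end{proof}

\section{The long-wave part of the phonon cloud}\label{cloud}

For each bound $n$ and each $d$ we fix a normalized ground state $\Psi$ of $H^d$ that is an eigenvector of the rotations about the $e_3$-axis. It exists by Lemma~\ref{exist}. We pass to the split representation and write
\[
h=H^d-E^d,\qquad R=(1+h)^{-1}.
\]
Then $T\le C(1+h)$ by Lemma~\ref{form}, and $\|\bar z\Psi\|\le Cd^7$ by Proposition~\ref{tube}. Multiplication by a smooth symmetric function $f$ that is bounded together with its derivatives preserves $D(h)$, and $[h,f]=[T,f]$. Truncating $X_\mu$ and using that $h$ is closed, we find $X_\mu\Psi\in D(h)$ and
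\begin{equation}\label{sumrule}
hX_\mu\Psi=-2iP_\mu\Psi,\qquad \Rea\lan X_\mu\Psi,hX_\nu\Psi\ran=n\delta_{\mu\nu}.
\end{equation}
In particular $\|(1+h)^{1/2}\bar z\Psi\|\le Cd^7$, and therefore
\begin{equation}\label{zP}
\|\bar z\Psi\|+\|\bar zP\Psi\|\le Cd^7.
\end{equation}

We define a Hermitian $3\times3$ matrix by
\[
\Gamma_{\mu\nu}=\Rea\lan X_\mu\Psi,hR^2X_\nu\Psi\ran-i\Ima\lan X_\mu\Psi,h^2R^2X_\nu\Psi\ran .
\]
By \eqref{sumrule} and $hR^2=h-h^2R-h^2R^2$,
\begin{equation}\label{GammaP}
\Gamma_{\mu\nu}=n\delta_{\mu\nu}-4\Rea\lan P_\mu\Psi,RP_\nu\Psi\ran-4\lan P_\mu\Psi,R^2P_\nu\Psi\ran.
\end{equation}
By rotation invariance,
\[
\Gamma=S-i\eta J,\qquad S=\operatorname{diag}(s,s,l),\qquad
J=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix}.
\]
The numbers $s$ and $l$ measure the transverse and the longitudinal response of the cluster to an electric field. We call $\eta$ its Hall coefficient. All three depend on $d$, and we shall not need them to converge.

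\begin{lemma}\label{bounds}
Let $\lambda=4\|P_3\Psi\|^2/n$. Then $\lambda\le C$, $0\le s\le n$, $|\eta|\le n/4$ and
\[
\frac{n}{(1+\lambda)^2}\le l\le n,\qquad \lambda^2\le\frac4n\|h^{1/2}P_3\Psi\|^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from $T\le C(1+h)$. The upper bounds on $s$, $l$ and $|\eta|$ follow from \eqref{sumrule}, $hR^2\le h$, $h^2R^2\le h/4$ and Cauchy-Schwarz. Let $\mathfrak m$ be the spectral measure of $h$ in the unit vector $n^{-1/2}h^{1/2}X_3\Psi$. Then $l=n\int(1+t)^{-2}d\mathfrak m$, $\int t\,d\mathfrak m=\lambda$ and $\int t^2d\mathfrak m=4\|h^{1/2}P_3\Psi\|^2/n$. Now apply Jensen's inequality.
\end{proof}

Put $G(k)=(|k|+k^2)|g(k)|$. Since $\hat\zeta$ is a Schwartz function,
\begin{equation}\label{G}
\int(1+d|k|)G(k)^2dk\le Cd^{-3},\qquad \sup_{k_3}\int_{\R^2}(1+d|k|)G(k)^2dk_\perp\le Cd^{-2}.
\end{equation}

\begin{lemma}[\textbf{Few long-wave phonons}]\label{few}
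For all $m$, with $C$ independent of $m$,
\begin{equation}\label{multi}
\|b(k_1)\cdots b(k_m)\Psi\|\le C^m\sqrt{m!}\,\prod_{i=1}^mG(k_i).
\end{equation}
Moreover, $\|2^{\cN_g}W\Psi\|\le C$.
\end{lemma}

\begin{proof}
Let $j_k=[T,\rho_k]=\sum_{i}e^{-ik\cdot x_i}(k^2-2k\cdot D_i)$. Then $j_k^*=-j_{-k}$ and $[j_k,\rho_{k'}]=2k\cdot k'\rho_{k+k'}$. For $I\subset\{1,\dots,m\}$ let $\Psi_I=\prod_{i\in I}b(k_i)\Psi$. Expand this product, apply the pull-through formula of Lemma~\ref{pull} to the factors $a(k_i)$, and commute $h$ through the factors $\rho_{k_i}$. For $|I|=m$ this gives
\begin{equation}\label{rec}
(h+m)\Psi_I=\sum_{i}g(k_i)j_{k_i}\Psi_{I\setminus\{i\}}-2\sum_{i<i'}g(k_i)g(k_{i'})\,k_i\cdot k_{i'}\,\rho_{k_i+k_{i'}}\Psi_{I\setminus\{i,i'\}}.
\end{equation}
From $T\le C(1+h)$ we have $\|(h+m)^{-1}j_k\|\le C(|k|+k^2)m^{-1/2}$. Hence the best constants $B_m$ in $\|\Psi_I\|\le B_m\prod_iG(k_i)$ satisfy
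\[
B_m\le C\sqrt m\,B_{m-1}+C(m-1)B_{m-2},\qquad B_0=1,\quad B_{-1}=0.
\]
This implies \eqref{multi} by induction. By \eqref{gross} and \eqref{G},
\[
\|2^{\cN_g}W\Psi\|^2=\sum_{m\ge0}\frac{3^m}{m!}\int\|b(k_1)\cdots b(k_m)\Psi\|^2dk_1\cdots dk_m\le\sum_{m\ge0}(Cd^{-3})^m. \qedhere
\]
\end{proof}

With $\theta(k)=c(k)+c^*(-k)$ we define the normal ordered correlation functions
\[
\gamma_m(k_0,\dots,k_m)=\big\lan W\Psi,\,{:}\theta(k_1)\cdots\theta(k_m){:}\;c(k_0)W\Psi\big\ran .
\]

\begin{lemma}[\textbf{Correlation functions}]\label{corr}
We have $\gamma_0=0$,
\begin{equation}\label{gm}
|\gamma_m(k_0,\dots,k_m)|\le C^{m+1}\sqrt{(m+1)!}\,\prod_{i=0}^mG(k_i),
\end{equation}
and, with $\epsilon(k,k')=\sqrt d\,(|k|+|k'|)+d^7|k_3+k_3'|$,
\begin{equation}\label{g1}
\big|\gamma_1(k,k')-g(k)g(k')\,k'\cdot\Gamma k\big|\le C\,G(k)G(k')\,\epsilon(k,k').
\end{equation}
\end{lemma}

\begin{proof}
The normal ordered product has $2^m$ terms, and each is bounded by Cauchy-Schwarz and \eqref{multi}. This gives \eqref{gm}. By \eqref{rec}, $b(k)\Psi=g(k)Rj_k\Psi$. Hence $\gamma_0(k)=-ig(k)\lan\Psi,[h,\rho_k]\Psi\ran=0$. Next,
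\[
\gamma_1(k,k')=-\lan\Psi,b(k')b(k)\Psi\ran+\lan b(-k')\Psi,b(k)\Psi\ran.
\]
To compute the first term, pair \eqref{rec} for $m=2$ with $\Psi$. We obtain
\begin{multline}\label{g1exact}
\gamma_1(k,k')=g(k)g(k')\Big[k\cdot k'\lan\Psi,\rho_{k+k'}\Psi\ran+\tfrac12\lan j_{-k'}\Psi,Rj_k\Psi\ran\\
+\tfrac12\lan j_{-k}\Psi,Rj_{k'}\Psi\ran+\lan j_{-k'}\Psi,R^2j_k\Psi\ran\Big].
\end{multline}
On the support of $\Psi$ we have $|x_i-\bar ze_3|\le\sqrt d$. Together with \eqref{zP} this shows that $|\lan\Psi,\rho_{k+k'}\Psi\ran-n|\le C\epsilon(k,k')$ and
\[
\big\|j_k\Psi+2e^{-ik_3\bar z}\,k\cdot P\Psi\big\|\le C\sqrt d\,k^2,\qquad
\big\|(e^{i(k_3+k_3')\bar z}-1)P\Psi\big\|\le Cd^7|k_3+k_3'|.
\]
Furthermore $\|[R,e^{-ik_3\bar z}]\|=\|R[T,e^{-ik_3\bar z}]R\|\le C|k_3|$. Thus, for $p=1,2$,
\[
\big|\lan j_{-k'}\Psi,R^pj_k\Psi\ran+4\lan k'\cdot P\Psi,R^p\,k\cdot P\Psi\ran\big|\le C(|k|+k^2)(|k'|+k'^2)\,\epsilon(k,k').
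\]
Inserting these estimates into \eqref{g1exact} and comparing with \eqref{GammaP} proves \eqref{g1}.
\end{proof}

\section{Proof of Binding}\label{bind}

Let $n_1,n_2$ be bound and $N=n_1+n_2$. An index $i\in\{1,2\}$ marks the objects of Sections \ref{loc} and \ref{cloud} that belong to $n_i$. Put
\begin{equation}\label{Q}
\cQ=19\,s_1s_2+5\,(s_1l_2+l_1s_2)+3\,l_1l_2+16\,\eta_1\eta_2 .
\end{equation}

\begin{proposition}\label{key}
If $E_N=E_{n_1}+E_{n_2}$, then $\cQ\le Cd^{-1/2}$.
\end{proposition}

Let $y=(3d,0,t)$ with $t\in\R$. We leave the first cluster in place and apply $\tau_y$, acting on both fields, to the second cluster and to its confined Hamiltonian. The electrons then lie in two cylinders $O_1,O_2$ of radius $\sqrt d$, whose distance exceeds $2d$. By Lemma~\ref{sep}(a), the $i$-th ground state has no short-wave phonons in $\fh_i^\perp$. We may therefore regard
\[
F_1=W_1\Psi_1,\qquad F_2=W_2\tau_y\Psi_2
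\]
as elements of $L^2(\mu;\cK_1)$ and $L^2(\mu;\cK_2)$, respectively. Our trial state is built from their pointwise product $F(\theta)=F_1(\theta)\otimes F_2(\theta)$.

\begin{lemma}[\textbf{Energy of the product state}]\label{prod}
We have $\|F\|\le C$ uniformly in $t$, and
\begin{equation}\label{prodineq}
(E_N-E_1^d-E_2^d)\|F\|^2\le e(t):=-2\sum_\nu\int\lan F_1,\partial_\nu F_1\ran_{\cK_1}\lan F_2,\partial_\nu F_2\ran_{\cK_2}\,d\mu .
\end{equation}
Here $E_i^d$ is the energy $E^d$ for $n=n_i$.
\end{lemma}

\begin{proof}
Nelson's hypercontractive inequality \cite{Ne}, \cite[Chapter 5]{J} states that $\|f\|_{L^4(\mu)}\le\|3^{\cN_g/2}f\|_{L^2(\mu)}$. It extends to Hilbert space valued functions because $3^{-\cN_g/2}$ preserves positivity. By Lemma~\ref{few}, the functions $F_i$, $\nabla F_i=(\partial_\nu F_i)_\nu$ and $\cN_gF_i$ are thus bounded in $L^4(\mu)$. Moreover, $F_i$ can be approximated by polynomials with convergence of all three in $L^4(\mu)$. Consequently $\|F\|\le C$, $F\in D(\cN_g)$, and the Leibniz rule holds:
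\begin{equation}\label{leib}
\cN_gF=(\cN_gF_1)\otimes F_2+F_1\otimes(\cN_gF_2)-2\sum_\nu\partial_\nu F_1\otimes\partial_\nu F_2 .
\end{equation}

Let $K_i^d$ be the operator $K^{(i)}$ of Lemma~\ref{sep} with the confinement of the $i$-th cluster added. For fixed $\theta$, $W_i(\theta)$ is a unitary multiplication operator in $\cK_i$. Put $K_i(\theta)=W_i(\theta)K_i^dW_i(\theta)^*$. By \eqref{gross}, the eigenvalue equation for $\Psi_i$ reads
\[
K_i(\theta)F_i(\theta)=\big((E_i^d-\cN_g)F_i\big)(\theta)\qquad\text{for almost every }\theta.
\]
The right side is in $L^4(\mu)$. Hence $F$ is in the domains of $K_1(\cdot)$ and $K_2(\cdot)$, and by \eqref{leib},
\begin{equation}\label{exact}
\big(K_1(\cdot)+K_2(\cdot)+\cN_g-E_1^d-E_2^d\big)F=-2\sum_\nu\partial_\nu F_1\otimes\partial_\nu F_2 .
\end{equation}
The transformation $W$ for all $N$ electrons equals $W_1W_2$. By \eqref{gross}, Lemma~\ref{sep}(b) and $U=2\alpha$, the operator $K_1(\cdot)+K_2(\cdot)+\cN_g$ is therefore unitarily equivalent to a restriction of $H_N$ plus non-negative potentials. So it is bounded below by $E_N$. Pairing \eqref{exact} with $F$ gives \eqref{prodineq}.
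\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{key}}]
Let $\omega(t)=\big(\sin(t/d^8)/(t/d^8)\big)^2$. Then $\int\omega\,dt=\pi d^8$. The Fourier transform $\hat\omega(p)=\int\omega(t)e^{-ipt}dt$ is non-negative, supported in $|p|\le2d^{-8}$, and has integral $2\pi$. If $E_N=E_{n_1}+E_{n_2}$, then $e(t)\ge-Cd^{-14}$ by Lemma~\ref{prod} and Proposition~\ref{tube}. Hence
\begin{equation}\label{lower}
\int\omega(t)e(t)\,dt\ge-Cd^{-6}.
\end{equation}

We now compute this integral. The functions $\lan F_i,\partial_\nu F_i\ran_{\cK_i}$ belong to $L^2(\mu;\ell^2)$. Their coefficients with respect to the Wick monomials are
\[
\lan F_i,{:}\theta_{\nu_1}\cdots\theta_{\nu_m}{:}\,\partial_\nu F_i\ran,
\]
that is, the components of the correlation functions $\gamma_m$ in the basis $(e_\nu)$. Since $b(k)\tau_y=e^{ik\cdot y}\tau_yb(k)$, the translation multiplies $\gamma_m$ by $e^{iy\cdot(k_0+\dots+k_m)}$. We use Parseval's identity for the Wiener chaos expansion, together with
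\[
\sum_\nu\lan e_\nu,f\ran\lan e_\nu,f'\ran=\int f(k)f'(-k)\,dk.
\]
This gives $e(t)=\sum_{m\ge0}e_m(t)$, where, with $\underline k=(k_0,\dots,k_m)$,
\[
e_m(t)=-\frac2{m!}\int e^{-iy\cdot(k_0+\dots+k_m)}\,\gamma_m^{(1)}(\underline k)\,\gamma_m^{(2)}(-\underline k)\,d\underline k .
\]
By \eqref{gm} and \eqref{G} the series converges uniformly in $t$, and $e_0=0$.

Integration against $\omega$ replaces the $t$-dependent phase by $\hat\omega\big(\sum_ik_i\cdot e_3\big)$. Using the second bound in \eqref{G} for $k_0$ and the first bound for the other variables, we find
\begin{equation}\label{higher}
\sum_{m\ge2}\Big|\int\omega e_m\,dt\Big|\le\sum_{m\ge2}(m+1)(Cd^{-3})^md^{-2}\le Cd^{-8}.
\end{equation}
In the term $m=1$ we replace $\gamma_1^{(i)}$ by $g(k)g(k')\,k'\cdot\Gamma_ik$. On the support of $\hat\omega(k_3+k_3')$ we have $\epsilon(k,k')\le d^{-1/2}(2+d|k|+d|k'|)$. By \eqref{g1} and \eqref{G}, the resulting error in $\int\omega e_1\,dt$ is $O(d^{-5}d^{-1/2})$. By \eqref{newton},
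\[
\int g(k)^2k_\mu k_\nu e^{-iy\cdot k}dk=-\partial_\mu\partial_\nu u(y)=\alpha M_{\mu\nu}(y),\qquad
M_{\mu\nu}(y)=\frac{\delta_{\mu\nu}}{|y|^3}-\frac{3y_\mu y_\nu}{|y|^5}.
\]
Thus
\begin{equation}\label{trace}
\int\omega e\,dt=-2\alpha^2\int\omega(t)\Tr\big[\Gamma_1^TM(y)\Gamma_2M(y)\big]dt+O(d^{-11/2}).
\end{equation}
Since $|1-\omega(t)|\le t^2d^{-16}$, we may omit $\omega$ on the right side at a cost $O(d^{-19})$.

The mixed terms between the symmetric matrices $S_i$ and the antisymmetric matrix $J$ have trace zero. So the trace in \eqref{trace} equals $\Tr[S_1MS_2M]+\eta_1\eta_2\Tr[JMJM]$, that is,
\[
s_1s_2(M_{11}^2+M_{22}^2)+(s_1l_2+l_1s_2)M_{13}^2+l_1l_2M_{33}^2-2\eta_1\eta_2M_{11}M_{22}.
\]
Put $t=3d\,\xi$ and $p=(1+\xi^2)^{-1}$. Then $|y|^3M$ has the diagonal entries $1-3p$, $1$, $3p-2$, and the square of its $(1,3)$-entry is $9p(1-p)$. The trace is therefore $(3d)^{-6}p^3$ times
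\[
s_1s_2(2-6p+9p^2)+(s_1l_2+l_1s_2)(9p-9p^2)+l_1l_2(4-12p+9p^2)+\eta_1\eta_2(6p-2).
\]
The integrals of $p^3,p^4,p^5$ over $\xi\in\R$ are $\pi/128$ times $48,40,35$. The four coefficients thus integrate to $\pi/128$ times $171,45,27,144$, and we conclude that
\[
\int\omega e\,dt=-\frac{9\pi\alpha^2}{64\,(3d)^5}\,\cQ+O(d^{-11/2}).
\]
Comparison with \eqref{lower} proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
By subadditivity, a binding inequality can fail only by being an equality.

\smallskip\noindent
\emph{The case of arbitrary coupling.} By Lemma~\ref{bounds}, $\eta_1\eta_2\ge0$ implies $\cQ\ge3l_1l_2\ge c$, with $c>0$ independent of $d$. For $n_1=n_2$ we use the same ground state for both clusters. Then $\eta_1\eta_2\ge0$, and (a) follows from Proposition~\ref{key} by taking $d$ large. Suppose next that all three inequalities in (b) fail. Then Proposition~\ref{key} applies to all three pairs, and so $\eta_i\eta_j<0$ for all $i<j$ once $d$ is large. This is impossible for three real numbers.

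\smallskip
For (c) it suffices to show that $\lambda\le1/4$ for each of the two clusters when $d$ is large. Indeed, Lemma~\ref{bounds} then gives
\[
\cQ\ge3l_1l_2-16|\eta_1\eta_2|\ge\big(3(4/5)^4-1\big)n_1n_2>\tfrac15,
\]
and Proposition~\ref{key} applies. We return to the original representation, and we write $\lan\cdot\ran$ for the expectation in $\Psi$. Trial states without phonons show that $E_1\le B$. Hence $E^d\le nB+o(1)$ as $d\to\infty$. Recall also that $T\ge nB+\sum_j(e_3\cdot D_j)^2$.

\smallskip\noindent
\emph{The case of Theorem~\ref{main2}(a).} Let $Y=\lan T-nB+\cN\ran$, so that $\lambda\le4Y$. By \eqref{LY} and $\|v\|_*^2\le\alpha$,
\[
Y\le o(1)+C_*\sqrt{\alpha n}\,(Y+nB+n)^{1/2}(Y+1)^{1/2}\le o(1)+C_*n\sqrt{\alpha(1+B)}\,(Y+1).
\]
With $c_0=(20C_*)^{-2}$ we obtain $Y\le1/19+o(1)$, and hence $\lambda\le1/4$ for large $d$.

\smallskip\noindent
\emph{The case of Theorem~\ref{main2}(b).} Now $v\in L^2$, and $a(k)\Psi=-v(k)R\rho_k\Psi$ by Lemma~\ref{pull}. The unitary $e^{itP_3}$ translates the electrons only, and it preserves the form domain of $h$. Therefore
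\begin{align*}
\sum_\pm\|h^{1/2}(e^{\pm itP_3}-1)\Psi\|^2&=\big\lan\phi\big((2\cos tk_3-2)v\big)\big\ran+2d^{-28}t^2\\
&=4\int(1-\cos tk_3)\,v(k)^2\lan\rho_k\Psi,R\rho_k\Psi\ran\,dk+2d^{-28}t^2.
\end{align*}
Divide by $2t^2$, let $t\to0$, and use the lower semicontinuity of the form of $h$. This gives
\begin{equation}\label{dc}
\|h^{1/2}P_3\Psi\|^2\le\int k^2v(k)^2\|\rho_k\Psi\|^2dk+d^{-28}=4\pi\alpha\Big\lan\sum_{i,j}(\sigma*\sigma)(x_i-x_j)\Big\ran+d^{-28}.
\end{equation}

The potential $V=\sigma*\sigma*|\cdot|^{-1}$ satisfies $V(x)\le\min\{V(0),|x|^{-1}\}$. Completing the square with the whole field, we get
\[
H_n\ge nB-\alpha nV(0)+\alpha\sum_{i\ne j}\Big(\frac1{|x_i-x_j|}-V(x_i-x_j)\Big).
\]
Each term of the sum is non-negative, and it is at least $V(0)$ if $|x_i-x_j|\le r_1:=(2V(0))^{-1}$. Since $E^d\le nB+o(1)$, the expected number of pairs $(i,j)$ with $|x_i-x_j|\le r_1$, the diagonal included, is at most $2n+o(1)$.

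Tile $\R^3$ by cubes $Q$ of diameter $r_1$, and let $n_Q$ be the number of electrons in $Q$. The number of pairs just considered is at least $\sum_Qn_Q^2$. The function $\sigma*\sigma$ is bounded and compactly supported, so the sum in \eqref{dc} is at most $C_\sigma\sum_Qn_Q^2$, where $C_\sigma$ depends on $\sigma$ only. By Lemma~\ref{bounds}, $\lambda^2\le32\pi C_\sigma\alpha+o(1)$. Hence $\lambda\le1/4$ for large $d$, provided that $\alpha\le\alpha_\sigma:=(1024\pi C_\sigma)^{-1}$.
\end{proof}

\appendix
\section{Properties of $H_N$}

The results of this Appendix are standard. The first is the commutator estimate of Lieb and Yamazaki \cite{LY}, and the last goes back to \cite{Fr}.

\begin{lemma}\label{form}
Let $f$ be real and even, and let $\|f\|_*^2=\int f(k)^2(1+k^2)^{-1}dk$. For $n$ electrons, and with a universal constant $C_*$,
\begin{equation}\label{LY}
|\lan\Phi,\phi(f)\Phi\ran|\le C_*\sqrt n\,\|f\|_*\,\|(T+n)^{1/2}\Phi\|\,\|(\cN+1)^{1/2}\Phi\| .
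\end{equation}
The forms of $H_n$ and $K_n$ are closed and semibounded on the form domains of $T+\cN$ and $T+\cN_w$, respectively, and $T+\cN\le2H_n+C$.
\end{lemma}

\begin{proof}
Write $e^{ik\cdot x_j}=(1+k^2)^{-1}\big(e^{ik\cdot x_j}+[k\cdot D_j,e^{ik\cdot x_j}]\big)$. Then \eqref{LY} follows from the bound $\|a^\#(\psi)\Phi\|\le\|\psi\|\|(\cN+1)^{1/2}\Phi\|$ and Cauchy-Schwarz in $j$. If $|f|\le|v|$, then the part of $f$ in $|k|>\Lambda$ has norm $\|\cdot\|_*\le C\Lambda^{-1/2}$, and the rest is square integrable. So $\phi(f)$ has relative form bound zero. The Coulomb repulsion has relative form bound zero by the Hardy and diamagnetic inequalities. The KLMN theorem completes the proof.
\end{proof}

\begin{lemma}\label{exist}
The operator $H^d$ has a ground state that is an eigenvector of the rotations about the $e_3$-axis.
\end{lemma}

\begin{proof}
Fix $d$ and $\eps>0$. We modify the coupling function $v(k)e^{-ik\cdot x_j}$ in three steps. Each step changes the form by at most $\eps(H^d-E^d+1)$.

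First we cut it off at $|k|=\Lambda$, using \eqref{LY}. Second, we set it to zero for $|x_j|>\Lambda'$. This is allowed for large $\Lambda'$, because the cut-off function is square integrable and $d^{-28}\bar z^2$ is large in that region. Third, the remaining functions form a compact subset of $L^2(\R^3)$, so we may project them onto a finite dimensional subspace $\fh_0$.

The resulting operator is the sum of an operator with compact resolvent and the number operator over $\fh_0^\perp$. Its essential spectrum lies at least $1$ above its lowest eigenvalue. By the min-max principle and $\eps\to0$, the essential spectrum of $H^d$ lies in $[E^d+1,\infty)$. The ground state space is thus non-trivial and finite dimensional. It is invariant under the rotations about the $e_3$-axis, which form an abelian group.
\end{proof}

\begin{lemma}\label{pull}
Let $h=K+\cN+\phi(f)+V\ge0$, where $K$ is semibounded and acts trivially on the Fock space, $f\in L^2$ is real and even, and $V$ is a bounded real function of the electron positions. If $h\Psi=0$, then $\Psi\in D(e^{\cN})$ and, almost everywhere,
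\[
a(k_1)\cdots a(k_m)\Psi=-(h+m)^{-1}\sum_{i=1}^mf(k_i)\rho_{k_i}\prod_{i'\ne i}a(k_{i'})\Psi .
\]
\end{lemma}

\begin{proof}
The operator $\phi(f)$ is infinitesimally $\cN$-bounded, so $D(h)=D(K)\cap D(\cN)$. For $F=e^{\min(\cN,L)}$ we have, uniformly in $L$,
\[
\lan F\Psi,hF\Psi\ran=-\tfrac12\lan\Psi,[F,[F,\phi(f)]]\Psi\ran\le C\|F\Psi\|\,\|(\cN+1)^{1/2}F\Psi\|.
\]
Since $h\ge\cN/2-C$, this gives $\lan F\Psi,\cN F\Psi\ran\le C\|F\Psi\|^2$. At least half of $\|F\Psi\|^2$ then comes from $\cN\le2C$. So $\|F\Psi\|$ is bounded uniformly in $L$, and $\Psi\in D(e^\cN)$.

The vectors $\xi\in D(K)$ with finitely many phonons form a core for $h$. For such $\xi$ and $\psi_1,\dots,\psi_m\in L^2$,
\[
h\prod_ia^*(\psi_i)\xi=\prod_ia^*(\psi_i)(h+m)\xi+\sum_i\lan f\rho,\psi_i\ran\prod_{i'\ne i}a^*(\psi_{i'})\xi .
\]
Pairing this identity with $\Psi$ gives the formula.
\end{proof}

\begin{thebibliography}{99}

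\bibitem{AG} I.~Anapolitanos and M.~Griesemer, Multipolarons in a constant magnetic field, arXiv:1204.5660.

\bibitem{AH} I.~Anapolitanos and M.~Hott, The Lieb--Thomas strategy for strongly coupled fermionic multipolarons with general external fields, arXiv:1601.05272.

\bibitem{AL} I.~Anapolitanos and B.~Landon, The ground state energy of the multi-polaron in the strong coupling limit, arXiv:1212.3571.

\bibitem{AHS} J.~Avron, I.~Herbst and B.~Simon, Schr\"odinger operators with magnetic fields III. Atoms in homogeneous magnetic field, Comm. Math. Phys. 79 (1981), 529--572.

\bibitem{BD} F.~Brosens and J.~T.~Devreese, Stability of bipolarons in the presence of a magnetic field, Phys. Rev. B 54 (1996), 9792.

\bibitem{BGM} D.~C.~Brydges, G.~Guadagni and P.~K.~Mitter, Finite range decomposition of Gaussian processes, J. Stat. Phys. 115 (2004), 415--449.

\bibitem{Fo} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

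\bibitem{FLST} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer and L.~E.~Thomas, Stability and absence of binding for multi-polaron systems, Publ. Math. IH\'ES 113 (2011), 39--67.

\bibitem{Fr} J.~Fr\"ohlich, On the infrared problem in a model of scalar electrons and massless, scalar bosons, Ann. Inst. H. Poincar\'e A 19 (1973), 1--103.

\bibitem{G} M.~Griesemer, Exponential decay and ionization thresholds in non-relativistic quantum electrodynamics, J. Funct. Anal. 210 (2004), 321--340.

\bibitem{GHW} M.~Griesemer, F.~Hantsch and D.~Wellig, On the magnetic Pekar functional and the existence of bipolarons, arXiv:1111.1624.

\bibitem{GW} M.~Griesemer and D.~Wellig, The strong-coupling polaron in electromagnetic fields, arXiv:1304.2056.

\bibitem{Gr} E.~P.~Gross, Particle-like solutions in field theory, Ann. Phys. 19 (1962), 219--233.

\bibitem{J} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

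\bibitem{Le} M.~Lewin, Geometric methods for nonlinear many-body quantum systems, J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem{LL} E.~H.~Lieb and M.~Loss, The thermodynamic limit for matter interacting with Coulomb forces and with the quantized electromagnetic field: I. The lower bound, Comm. Math. Phys. 258 (2005), 675--695.

\bibitem{LT} E.~H.~Lieb and W.~E.~Thirring, Universal nature of van der Waals forces for Coulomb systems, Phys. Rev. A 34 (1986), 40--46.

\bibitem{LY} E.~H.~Lieb and K.~Yamazaki, Ground-state energy and effective mass of the polaron, Phys. Rev. 111 (1958), 728--733.

\bibitem{MS} T.~Miyao and H.~Spohn, The bipolaron in the strong coupling limit, Ann. Henri Poincar\'e 8 (2007), 1333--1370.

\bibitem{Ne} E.~Nelson, The free Markoff field, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{SKVPD} M.~A.~Smondyrev, E.~A.~Kochetov, G.~Verbist, F.~M.~Peeters and J.~T.~Devreese, Equivalence of 3D bipolarons in a strong magnetic field to 1D bipolarons, Europhys. Lett. 19 (1992), 519--524.

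\bibitem{VPD} G.~Verbist, F.~M.~Peeters and J.~T.~Devreese, Large bipolarons in two and three dimensions, Phys. Rev. B 43 (1991), 2712.

\bibitem{W} D.~Wellig, On the strong coupling limit of many-polaron systems in electromagnetic fields, arXiv:1308.5118.

\end{thebibliography}

\end{document}
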